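\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,tikz}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\bf The $\boldsymbol{(A,D,r)}$ diagram by central symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delyon, Henrot and Privat proved that a planar convex body of largest area with
given diameter and inradius is either a symmetric slice of a disk or a smoothed
nonagon. We give a short proof of their theorem, with all the equality cases.
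One application of the Brunn--Minkowski inequality bounds the area by a function
of a triangle and three widths, and the critical points of this function are
described by a single geometric identity. We also give a short proof that the
two-cap body is the only minimizer of the volume in every dimension, and we
recover the whole Blaschke--Santal\'o diagram $(A,D,r)$.
\end{abstract}

\section{Introduction}

Let $\K_n$, $n\geq2$, be the family of compact convex subsets of $\R^n$ with
interior points. Following Blaschke \cite{Blaschke} and Santal\'o \cite{Santalo},
one may choose three geometric quantities and ask which triples of values they
take on $\K_n$. After normalization the answer is a plane region, called a
Blaschke--Santal\'o diagram. We refer to \cite{DHP,GM} for accounts of the solved
and unsolved cases.

This paper concerns the area $A$, the diameter $D$ and the inradius $r$. The sharp
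lower bound for $A$ is due to Hern\'andez Cifre and Salinas \cite{HS}. In the other
direction, Henk and Tsintsifas \cite{HT} showed that $A\leq2rD$. The diagram was
completed by Delyon, Henrot and Privat \cite{DHP}. They extended the lower bound
to all dimensions and found the sharp upper bound in the plane, where the extremal
body changes at $D/r\simeq2.3888$. Their theorem has since been applied to the
Cheeger constant \cite{FMP}.

The only proof of the upper bound that we know is the original one. It studies the
boundary of an optimal body by local perturbations, some in the spirit of
\cite{BO}, and by an optimal control argument for the radius of curvature. It then
enumerates the possible arrangements of arcs and segments. This leaves three
candidates, one of which has to be eliminated by a further computation.

The theorems below are those of \cite{DHP}; our contribution is their proof. The
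main step is to apply central symmetrization to $K-2\Delta$, where $K$ is the given
body and $\Delta$ is a triangle built on the contact normals of an incircle. The
problem becomes finite-dimensional, and no information on the boundary of $K$ is
needed. At a maximum of the reduced problem, the flat sides of the symmetrized
body are the sides of $\Delta$ moved outwards by $r$, together with their
opposites. If two of these six segments meet, the slice does better. If they are
disjoint, $\Delta$ is equilateral.

From \cite{DHP} we keep the distinction between a strip and a triangle, the final
comparison of two explicit functions, and the use of nested bodies to fill the
diagram. Our Lemma~\ref{lem:crit} plays the part of their observation that the
incircle touches each flat side at its midpoint. No result of \cite{DHP} is
assumed. Central symmetrization is a classical tool for isodiametric problems. The
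area it gains is proportional to the algebraic area of the middle hedgehog, or
Wigner caustic, see \cite{Schneider2,Zw}, and Lemma~\ref{lem:sym} can be read as a
Cauchy--Schwarz inequality for this quadratic quantity.

Section~\ref{sec:results} states the two theorems and Section~\ref{sec:diagram}
deduces the diagram. The theorems are proved in Sections~\ref{sec:min} and
\ref{sec:max}.

\medskip
We use the following notation and textbook facts, for which see \cite{Schneider}.
\begin{itemize}
\item $\B$ is the closed unit ball centered at $0$, $|K|$ is the volume of $K$, and
$h_K(u)=\max_{x\in K}x\cdot u$. Sums of sets are Minkowski sums, $K-L$ means
$K+(-L)$, and $h_{K+L}=h_K+h_L$. In the plane, $J$ is the clockwise rotation by
$\pi/2$.
\item The central symmetral $K^s=\frac12(K-K)$ has the same width as $K$ in each
direction, and $D(K)=2\max_{x\in K^s}|x|$. The Brunn--Minkowski theorem gives
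\begin{equation}\label{BM}
|K|\leq|K^s|,\quad\text{with equality if and only if $K$ is a translate of $K^s$.}
\end{equation}
\item In the plane, $|K+L|=|K|+2V(K,L)+|L|$, where the mixed area $V$ is Minkowski
linear in each argument. If a triangle $\Delta$ has side lengths $c_i$ and outer
unit normals $u_i$, then
\begin{equation}\label{mixed}
2V(K,\Delta)=\sum_{i=1}^3c_ih_K(u_i),\qquad|\Delta-\Delta|=6|\Delta|.
\end{equation}
\item The boundary of a sum of two planar convex bodies is obtained by translating
the pieces of the two boundaries and joining them in the order of their normals.
In other words, length measures add.
\end{itemize}

\subsection{Optimization problems and main results}\label{sec:results}

For $D>2r>0$, let $\K^n_{r,D}$ be the set of bodies in $\K_n$ with inradius $r$ and
diameter $D$. We consider the problems
\[
(\mathcal P_{\min})\quad\inf_{K\in\K^n_{r,D}}|K|,
\qquad\qquad
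(\mathcal P_{\max})\quad\sup_{K\in\K^2_{r,D}}|K|.
\]
Uniqueness is understood up to rigid motions. Throughout, $R$ stands for $D/2$.

\begin{theorem}\label{thm:min}
The only solution of $(\mathcal P_{\min})$ is the two-cap body
$\conv(r\B\cup\{Re,-Re\})$, where $e$ is a unit vector. Thus every $K\in\K^n_{r,D}$
satisfies
\begin{equation}\label{lower}
|K|\geq2\omega_{n-1}r^n\int_{\arccos(2r/D)}^{\pi/2}\sin^nt\,dt
+\frac{\omega_{n-1}r^{n-1}}{nD^n}\,(D^2-4r^2)^{(n+1)/2},
\end{equation}
where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.
\end{theorem}

We define the two candidates for $(\mathcal P_{\max})$ when $r=1$.

\begin{definition}[The symmetric slice]
For $D>2$ and a unit vector $u$, let $K_S(D)=R\B\cap\{|x\cdot u|\leq1\}$. This body
belongs to $\K^2_{1,D}$ and has area
\[
A_S(D)=\sqrt{D^2-4}+\frac{D^2}{2}\arcsin\frac2D.
\]
\end{definition}

For $D>2$, define $s>0$ and $\beta\in(0,\pi/2)$ by
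\begin{equation}\label{s}
s=\frac{\sqrt{D^2-3}-1}{4},\qquad R\cos\beta=1+s,\qquad R\sin\beta=\sqrt3\,s.
\end{equation}
This is consistent because $s$ is the positive root of $1+2s+4s^2=R^2$. The
conditions $\beta<\pi/6$, $s<1/2$ and $D<2\sqrt3$ are equivalent.

\begin{definition}[The smoothed regular nonagon]\label{def:KE}
Let $2<D<2\sqrt3$. Let $\Delta_0$ be an equilateral triangle centered at $0$, with
inradius $s$ and outer unit normals $u_1,u_2,u_3$, and put
\[
C_0=R\B\cap\{|x\cdot u_i|\leq1+s,\ i=1,2,3\}.
\]
The boundary of $C_0$ consists of six arcs and six segments of length $2\sqrt3\,s$.
The segments are translates of the sides of the hexagon $\Delta_0-\Delta_0$. Hence
$C_0=Z+\Delta_0-\Delta_0$, where $Z=-Z$ is the convex body bounded by translates of
the six arcs placed end to end. We set
\[
K_E(D)=Z+2\Delta_0 .
\]
\end{definition}

So $K_E(D)$ is obtained from $C_0$ by doubling three segments and deleting the
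other three (Fig.~\ref{fig}). Lemma~\ref{lem:KE} shows that it belongs to
$\K^2_{1,D}$, that its nine vertices are $u_i\pm2\sqrt3\,s\,Ju_i$ and $-(1+2s)u_i$,
and that its area is
\[
A_E(D)=\frac{3\sqrt3}{2}\Big(\sqrt{D^2-3}-1\Big)
+\frac{3D^2}{2}\Big(\frac\pi3-\arccos\frac{\sqrt3}{D}\Big).
\]
It is therefore the nonagon of \cite{DHP}, whose parameters are $\tau=2+2s$ and
$h=2\sqrt3\,s$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw[thick] (-78.856:1.15) arc(-78.856:-41.144:1.15)
 -- (-18.856:1.15) arc(-18.856:18.856:1.15)
 -- (41.144:1.15) arc(41.144:78.856:1.15)
 -- (101.144:1.15) arc(101.144:138.856:1.15)
 -- (161.144:1.15) arc(161.144:198.856:1.15)
 -- (221.144:1.15) arc(221.144:258.856:1.15) -- cycle;
\draw[fill=gray!30] (90:0.2566)--(210:0.2566)--(330:0.2566)--cycle;
\draw[line width=2pt] (-0.2223,-1.1283)--(0.2223,-1.1283);
\foreach \a in {60,120,180,240,300}
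 \draw[line width=2pt,rotate=\a] (-0.2223,-1.1283)--(0.2223,-1.1283);
\node at (0.42,0.15) {$\Delta_0$};
\begin{scope}[xshift=3.4cm]
\draw[thick] (-0.4445,-1)--(0.4445,-1)
 arc(-78.856:-41.144:1.15) arc(-18.856:18.856:1.15) -- ++(120:0.889)
 arc(41.144:78.856:1.15) arc(101.144:138.856:1.15) -- ++(240:0.889)
 arc(161.144:198.856:1.15) arc(221.144:258.856:1.15) -- cycle;
\foreach \a in {0,120,240}
 \draw[line width=2pt,rotate=\a] (-0.4445,-1)--(0.4445,-1);
\draw[dashed] (0,0) circle (1);
\end{scope}
\end{tikzpicture}
\caption{The case $D=2.3$. Left: $C_0$ and $\Delta_0$. Right: $K_E(D)$ and the unit
circle.\label{fig}}
\end{figure}

\begin{theorem}\label{thm:max}
The equation $A_E(D)=A_S(D)$ has exactly one root $D^\star\simeq2.3888$ in
$(2,2\sqrt3]$. The only solution of $(\mathcal P_{\max})$ is $rK_E(D/r)$ if
$D<rD^\star$, and $rK_S(D/r)$ if $D>rD^\star$. If $D=rD^\star$, the solutions are
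exactly these two bodies. Thus every $K\in\K^2_{r,D}$ satisfies
\[
|K|\leq\psi(D,r):=
\begin{cases}
r^2A_E(D/r)&\text{if }D\leq rD^\star,\\
r^2A_S(D/r)&\text{if }D\geq rD^\star.
\end{cases}
\]
\end{theorem}

By homogeneity, we take $r=1$ from now on.

\subsection{The Blaschke--Santal\'o diagram for $(A,D,r)$}\label{sec:diagram}

Let $\mathcal D$ be the set of points $(2r(K)/D(K),\ \pi r(K)^2/|K|)$ with
$K\in\K_2$. For $n=2$ and $r=1$, the right-hand side of \eqref{lower} equals
$\varphi(D)=\sqrt{D^2-4}+\pi-2\arccos(2/D)$. The two theorems imply
\[
\mathcal D=\Big\{(x,y):\ 0<x\leq1,\quad
\frac{\pi}{\psi(2/x,1)}\leq y\leq\frac{\pi}{\varphi(2/x)}\Big\}.
\]
Indeed, $x=1$ corresponds to the disk, so it suffices to check that every area
between the two bounds occurs when $D>2$. If $K\subset L$ both belong to
$\K^2_{1,D}$, so do the intermediate bodies $(1-t)K+tL$, and their areas fill
$[|K|,|L|]$. Since the slice contains a two-cap body, this gives the interval
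$[\varphi(D),A_S(D)]$.

For $D<D^\star$, consider the vertices $a=u_1+2\sqrt3\,s\,Ju_1$ and $b=-(1+2s)u_1$
of $K_E(D)$. They are at distance $D$, and their midpoint has norm $2s<1$. The body
$\conv(\B\cup\{a,b\})\subset K_E(D)$ thus belongs to $\K^2_{1,D}$ and lies in a
strip of width $2$. Its area is at most $A_S(D)$ by Proposition~\ref{prop:strip}
below, so we also obtain the interval $[A_S(D),A_E(D)]$.

\section{Proof of Theorem \ref{thm:min}}\label{sec:min}

The two-cap body contains $\B$ and $\pm Re$, and it lies in $R\B$ and in a slab of
width $2$. It therefore belongs to $\K^n_{1,D}$.

Let $K\in\K^n_{1,D}$ contain $\B$. Write the endpoints of a diameter as $a=y+pe$ and
$b=y-qe$, with $|e|=1$, $y\perp e$ and $p+q=D$. Since $K$ lies in the slab
$\{-q\leq x\cdot e\leq p\}$, we have $p,q\geq1$. Put $\kappa=2/D<1$. Then $K$
contains the union $U$ of three sets with disjoint interiors:
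\begin{itemize}
\item the zone $\B\cap\{|x\cdot e|\leq\kappa\}$;
\item the cone with apex $a$ and base $\B\cap\{x\cdot e=\kappa\}$;
\item the cone with apex $b$ and base $\B\cap\{x\cdot e=-\kappa\}$.
\end{itemize}
The heights of the cones add up to $D-2\kappa$. Whatever the values of $y,p,q$, we
get
\[
|K|\geq|U|=2\omega_{n-1}\int_0^\kappa(1-t^2)^{\frac{n-1}2}\,dt
+\frac{\omega_{n-1}}{n}(1-\kappa^2)^{\frac{n-1}2}(D-2\kappa),
\]
which is \eqref{lower}. When $y=0$ and $p=q=R$, the cones are tangent to $\B$ and
$U$ is the two-cap body. The bound is thus attained.

Suppose that equality holds. Then $K=U$, so each unit vector $x$ with
$|x\cdot e|<\kappa$ is a boundary point of $K$. A supporting hyperplane of $K$ at
$x$ also supports $\B$, whence $h_K(x)=1$. By continuity this holds for
$|x\cdot e|=\kappa$ as well. Choose a unit vector $f\perp e$ with $y=|y|f$, and take
$x=\pm\kappa e+\sqrt{1-\kappa^2}\,f$. Since $a,b\in K$,
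\[
\kappa p+\sqrt{1-\kappa^2}\,|y|\leq1,\qquad\kappa q+\sqrt{1-\kappa^2}\,|y|\leq1.
\]
As $\kappa(p+q)=2$, this forces $y=0$ and $p=q=R$. \qed

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

We fix $D>2$ and distinguish two cases, according to whether or not the body lies
in a strip of width $2$.

\subsection{First case: $K$ lies in a strip}

This case is classical; see \cite{HSS} for its $n$-dimensional version.

\begin{proposition}\label{prop:strip}
If $K\in\K^2_{1,D}$ lies in a strip of width $2$, then $|K|\leq A_S(D)$, with
equality only if $K$ is congruent to $K_S(D)$.
\end{proposition}

\begin{proof}
If $u$ is the unit normal of the strip, then $K^s\subset R\B\cap\{|x\cdot u|\leq1\}$.
Apply \eqref{BM}.
\end{proof}

\subsection{Second case: $K$ lies in a triangle}

This section is devoted to the following statement.

\begin{proposition}\label{prop:triangle}
Suppose that $K\in\K^2_{1,D}$ lies in no strip of width $2$ and that
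$|K|\geq A_S(D)$. Then $D<2\sqrt3$ and $|K|\leq A_E(D)$, with equality only if $K$ is
congruent to $K_E(D)$.
\end{proposition}

Triangles are always nondegenerate. The vertices $m_1,m_2,m_3$ of a triangle
$\Delta$ are numbered counterclockwise, with indices modulo $3$. The side
$[m_{i+1},m_{i+2}]$ has length $c_i$ and outer unit normal $u_i$, so that
\[
N_i:=c_iu_i=J(m_{i+2}-m_{i+1}).
\]

\subsubsection{Reduction to a finite-dimensional problem}

We first improve \eqref{BM}.

\begin{lemma}\label{lem:sym}
Let $K\in\K_2$, and let $\Delta$ be a triangle with $h_K(u_i)=1$ for $i=1,2,3$. Put
$w_i=h_{K^s}(u_i)$ and assume that $\sum_ic_i(w_i-1)=2|\Delta|$. Then
\[
|K|\leq|K^s|-2|\Delta|,
\]
with equality if and only if $K-2\Delta$ is a translate of $K^s+\Delta-\Delta$.
\end{lemma}

\begin{proof}
The body $M=K-2\Delta$ has symmetral $M^s=K^s+\Delta-\Delta$. Since
$h_K(-u_i)=2w_i-1$ and $h_{K^s}(\pm u_i)=w_i$, formula \eqref{mixed} gives
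\[
|M|=|K|+2\sum_ic_i(2w_i-1)+4|\Delta|,\qquad
|M^s|=|K^s|+2\sum_ic_iw_i+6|\Delta|.
\]
Hence $|M^s|-|M|=|K^s|-|K|-2|\Delta|$, and we apply \eqref{BM} to $M$.
\end{proof}

The nonagon is an equality case.

\begin{lemma}\label{lem:KE}
Let $2<D<2\sqrt3$. The body $K_E=K_E(D)$ contains $\B$ and belongs to $\K^2_{1,D}$.
Its vertices are $u_i\pm2\sqrt3\,s\,Ju_i$ and $-(1+2s)u_i$, and
$|K_E|=|C_0|-2|\Delta_0|=A_E(D)$.
\end{lemma}

\begin{proof}
We have $K_E^s=C_0$, so the diameter is $D$. On unit vectors,
\[
h_{K_E}=h_{C_0}+h_{\Delta_0}-h_{-\Delta_0}\geq(1+s)+s-2s=1,
\]
with equality at $u_1,u_2,u_3$. Thus $K_E$ contains $\B$ and lies in a triangle
circumscribed about $\B$, and its inradius is $1$. The same formula gives
$h_{K_E}(-u_i)=1+2s$. The three segments of $\partial K_E$ have length $4\sqrt3\,s$,
and the symmetry in the lines $\R u_i$ then locates the vertices.

Lemma~\ref{lem:sym} applies to $K_E$ and $\Delta_0$ with $w_i=1+s$. Equality holds,
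because
\begin{equation}\label{KEsum}
K_E-2\Delta_0=C_0+\Delta_0-\Delta_0 .
\end{equation}
Cutting $C_0$ into six triangles and six sectors, we find
\[
|C_0|-2|\Delta_0|=6\sqrt3\,s(1+s)+R^2(\pi-6\beta)-6\sqrt3\,s^2
=6\sqrt3\,s+R^2(\pi-6\beta).
\]
By \eqref{s}, $R\cos(\beta+\pi/6)=\sqrt3/2$. So $\beta=\arccos(\sqrt3/D)-\pi/6$, and
the last expression is $A_E(D)$.
\end{proof}

Call \emph{configuration} a pair $(\Delta,w)$, where $\Delta$ is a triangle and
$w\in(1,\infty)^3$. We associate with it
\[
C=R\B\cap\{|x\cdot u_i|\leq w_i,\ i=1,2,3\},\qquad
\sigma=\sum_ic_i(w_i-1),\qquad
F(\Delta,w)=|C|-\frac{\sigma^2}{2|\Delta|}.
\]
Translating or dilating $\Delta$ changes neither $C$ nor $F$. After a dilation we
can arrange that $\sigma=2|\Delta|$. We then say that the configuration is
\emph{normalized}, and we have $F=|C|-2|\Delta|$. In view of Lemma~\ref{lem:sym},
our task is to maximize $F$.

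\begin{lemma}\label{lem:exist}
If $F\geq A_S(D)$ at some configuration, then $F$ attains its supremum.
\end{lemma}

\begin{proof}
This is clear if $\sup F=A_S(D)$. Otherwise, take a maximizing sequence in which
$\Delta$ has perimeter $1$ and $m_1=0$. We may assume $w_i\leq R$, since replacing
$w_i$ by $\min(w_i,R)$ does not decrease $F$. The area of $C$ is at most that of a
slice of $R\B$ of half-width $\min_iw_i$, which tends to $A_S(D)$ as
$\min_iw_i\to1$. So there is $\eps>0$ such that, from some term on, $F>0$ and
$\min_iw_i\geq1+\eps$. Then $\sigma\geq\eps$ and $|\Delta|\geq\eps^2/(2\pi R^2)$. A
subsequence therefore converges to a configuration, and $F$ is continuous.
\end{proof}

\subsubsection{Geometrical description of the maximizers of $F$}

Let $\Gamma_i=C\cap\{x\cdot u_i=w_i\}$ be the flat side of $C$ with normal $u_i$,
possibly empty, and let $L_i\geq0$ be its length.

\begin{lemma}\label{lem:crit}
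Let $(\Delta,w)$ be a normalized maximizer of $F$. After a translation of $\Delta$,
\begin{equation}\label{sides}
\Gamma_i=u_i+[m_{i+1},m_{i+2}],\qquad i=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
A dot denotes the derivative along a smooth path of configurations through
$(\Delta,w)$. We use the familiar formula
\begin{equation}\label{var}
\dot{|C|}=2\sum_i\int_{\Gamma_i}(\dot w_i-x\cdot\dot u_i)\,d\mathcal H^1(x).
\end{equation}
To check it, write $|C|=\frac12\int\rho^2\,d\theta$, where
$\rho=\min\{R,\ \min_iw_i/|\xi\cdot u_i|\}$ and $\xi=(\cos\theta,\sin\theta)$. The
function $\rho$ is locally Lipschitz in the parameters, uniformly in $\theta$. No
two $u_i$ are parallel, so for all but finitely many $\theta$ a single term
realizes the minimum. We may thus differentiate under the integral. On the arcs
$\dot\rho=0$, while on $\Gamma_i$ we have
$\dot\rho/\rho=(\dot w_i-x\cdot\dot u_i)/w_i$ and
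$\rho^2d\theta=w_i\,d\mathcal H^1$. The side $-\Gamma_i$ contributes the same amount
as $\Gamma_i$, which proves \eqref{var}.

Since $\sigma=2|\Delta|$ at the maximizer, we have there
\begin{equation}\label{dF}
0=\tfrac12\dot F=\tfrac12\dot{|C|}-\dot\sigma+\dot{|\Delta|}.
\end{equation}
Varying $w_i$ alone gives $L_i=c_i$. In particular $\Gamma_i$ is a nondegenerate
segment. Let $p_i$ be its midpoint, and let $q_i$ be the midpoint of
$[m_{i+1},m_{i+2}]$.

Now keep $w$ fixed and vary $\Delta$. Using $w_i-1=(p_i-u_i)\cdot u_i$ and
$u_i\cdot\dot u_i=0$, we get
\[
\tfrac12\dot{|C|}-\dot\sigma
=-\sum_i\big(c_i\,p_i\cdot\dot u_i+\dot c_i(w_i-1)\big)
=\sum_i(u_i-p_i)\cdot\dot N_i .
\]
Move the single vertex $m_1$ with velocity $v$. Then $\dot N_1=0$ and
$\dot N_2=-\dot N_3=Jv$. Moreover, $|\Delta|=\frac12(m_3-m_2)\cdot J(m_1-m_2)$ gives
$\dot{|\Delta|}=(q_2-q_3)\cdot Jv$. So \eqref{dF} reads
\[
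\big((u_2+q_2-p_2)-(u_3+q_3-p_3)\big)\cdot Jv=0\qquad\text{for all }v\in\R^2.
\]
The other vertices give the analogous relations. Hence $u_i+q_i-p_i$ does not
depend on $i$, and a translation of $\Delta$ makes it vanish. The two segments in
\eqref{sides} then have the same direction, length and midpoint.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $(\Delta,w)$ be a normalized maximizer of $F$ with $F(\Delta,w)\geq A_S(D)$. Then
$D<2\sqrt3$ and, up to a rotation and a translation of $\Delta$, we have
$\Delta=\Delta_0$ and $C=C_0$. In particular $\max F=A_E(D)$.
\end{lemma}

\begin{proof}
Translate $\Delta$ so that \eqref{sides} holds. The six sides $\pm\Gamma_i$ have
positive length. By the order of their normals, they appear on $\partial C$ in the
counterclockwise order
\[
\Gamma_1,\ -\Gamma_3,\ \Gamma_2,\ -\Gamma_1,\ \Gamma_3,\ -\Gamma_2 .
\]

\emph{Step 1: the six sides are disjoint.} Only consecutive sides can meet. By
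central symmetry and cyclic relabeling, it suffices to exclude that $\Gamma_3$ ends
where $-\Gamma_2$ begins. In that case \eqref{sides} gives $\Gamma_3=[X,P]$ and
$-\Gamma_2=[P,Y]$, with
\[
X=u_3+m_1,\qquad P=u_3+m_2=-u_2-m_3,\qquad Y=-u_2-m_1 .
\]
Since $P-X=m_2-m_1$ and $Y-P=m_3-m_1$, the triangle $XPY$ has area $|\Delta|$. Write
the line $(XY)$ as $\{x\cdot\nu=t\}$, with $|\nu|=1$ and $P\cdot\nu>t$. This line
contains the point $\frac12(X+Y)=\frac12(u_3-u_2)$, and $u_3\neq-u_2$, so $t<1$.

The convex set $C$ lies in the angle $\widehat{XPY}$. Hence $C\cap\{x\cdot\nu\geq t\}$
is the triangle $XPY$, and $C\cap\{x\cdot\nu\leq-t\}$ is the opposite triangle. It
follows that
\[
F(\Delta,w)=|C|-2|\Delta|\leq\big|R\B\cap\{|x\cdot\nu|\leq t\}\big|<A_S(D),
\]
contrary to our assumption.

\emph{Step 2: $\Delta$ is equilateral.} An endpoint of $\Gamma_i$ in the interior of
$R\B$ would belong to a second side. By Step~1, all the endpoints thus have norm
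$R$. For $i\neq j$ we have $u_i\cdot m_j=w_i-1$ by \eqref{sides}, and therefore
\[
R^2=|u_i+m_j|^2=2w_i-1+|m_j|^2\qquad(i\neq j).
\]
This shows first that the three numbers $|m_j|$ are equal, and then that the three
numbers $w_i-1$ have a common value $\lambda>0$. The origin is both the
circumcenter and the incenter of $\Delta$. So $\Delta$ is equilateral with inradius
$\lambda$, and $|m_j|=2\lambda$. The equation becomes $R^2=1+2\lambda+4\lambda^2$,
that is, $\lambda=s$.

The six sides are disjoint chords of $R\B$, each subtending the angle $2\beta$.
Hence $\beta<\pi/6$ and $D<2\sqrt3$. We have recovered $\Delta_0$ and $C_0$, and
Lemma~\ref{lem:KE} gives the value of $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:triangle}]
We may assume that $\B\subset K$. The compact set
$\mathcal U=\{u:|u|=1,\ h_K(u)=1\}$ contains $0$ in its convex hull. Otherwise some
$v$ satisfies $v\cdot u<0$ on $\mathcal U$, and for small $\eps>0$ the disk
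$\eps v+\B$ lies in the interior of $K$, contradicting $r(K)=1$.

All widths of $K$ exceed $2$, so $\mathcal U$ contains no pair of opposite vectors.
By Carath\'eodory's theorem, $0$ is a positive combination of three pairwise
nonparallel vectors $u_i\in\mathcal U$. These are the outer normals of a triangle
$\Delta$. Put $w_i=h_{K^s}(u_i)>1$, and dilate $\Delta$ so that $(\Delta,w)$ is
normalized. Since $K^s\subset C$, Lemma~\ref{lem:sym} gives
\begin{equation}\label{chain}
A_S(D)\leq|K|\leq|K^s|-2|\Delta|\leq|C|-2|\Delta|=F(\Delta,w).
\end{equation}
By Lemmas~\ref{lem:exist} and \ref{lem:equi}, we have $D<2\sqrt3$ and
$|K|\leq\max F=A_E(D)$.

If $|K|=A_E(D)$, then $(\Delta,w)$ is itself a maximizer, and the last two
inequalities in \eqref{chain} are equalities. By Lemma~\ref{lem:equi} we may assume
that $\Delta=\Delta_0$ and $K^s=C=C_0$. By Lemma~\ref{lem:sym} and \eqref{KEsum},
$K-2\Delta_0$ is a translate of $K_E(D)-2\Delta_0$. Comparing support functions, we
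conclude that $K$ is a translate of $K_E(D)$.
\end{proof}

\subsection{Comparison}

By Propositions~\ref{prop:strip} and \ref{prop:triangle}, a body of $\K^2_{1,D}$
which is congruent to neither candidate has strictly smaller area than one of
them. For $D\geq2\sqrt3$, the slice is thus the only maximizer. For $2<D<2\sqrt3$,
it remains to find the sign of $A_E-A_S$, which we do as in \cite{DHP}.

Both functions extend continuously to $[2,2\sqrt3]$, and $A_E(2)=A_S(2)=\pi$.
Differentiation gives $(A_E-A_S)'(D)=D\,g(D)$, where
\[
g(D)=\pi-3\arccos\frac{\sqrt3}{D}-\arcsin\frac2D,\qquad
D\,g'(D)=\frac{2}{\sqrt{D^2-4}}-\frac{3\sqrt3}{\sqrt{D^2-3}} .
\]
So $g$ increases for $D^2<96/23$ and decreases afterwards. Since $g(2)=0$ and
$g(2\sqrt3)<0$, the difference $A_E-A_S$ first increases from $0$ and then
decreases, both strictly. Finally,
\[
A_S(2\sqrt3)=2\sqrt2+6\arcsin\frac1{\sqrt3}>2\sqrt2+2\sqrt3>3\sqrt3=A_E(2\sqrt3).
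\]
Hence $A_E-A_S$ has exactly one zero $D^\star$ in $(2,2\sqrt3]$. It is positive on
$(2,D^\star)$ and negative on $(D^\star,2\sqrt3]$. Solving the equation numerically
gives $D^\star\simeq2.3888$. Theorem~\ref{thm:max} is proved. \qed

\end{document}
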